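\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\bheat}{(\partial_t+\Delta)}

\begin{document}

\title[Local maximum principles along Ricci flow]{A barrier proof of the local maximum principles along Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we give a short proof of the local maximum principle of Lee and Tam for Ricci flows with $\Ric(g(t))\le \alpha t^{-1}$. It consists of one comparison with an explicit function, with no cutoff and no bootstrapping, and it yields Gaussian decay with the optimal constant $\frac14$. As an application, we reprove Hochard's local form of the estimate of Bamler, Cabezas-Rivas and Wilking without Gaussian heat kernel bounds, without an expanding balls lemma, and without a lower bound on the initial scalar curvature.
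\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $M^n$ be a connected manifold without boundary. By a Ricci flow on $M\times[0,T]$ we mean a family of metrics $g(t)$, smooth in space and time and not necessarily complete, such that
\[
\p_t g(t)=-2\Ric(g(t)).
\]
The Laplacian, scalar curvature, distance and volume element of $g(t)$ are written $\Delta$, $\tR$, $d_t$ and $d\mu_t$. Its balls are $B_t(x,r)$, with volumes $V_t(x,r)$.

A lower curvature bound along the flow can often be expressed as an upper bound for a function $\varphi$ which obeys either
\begin{equation}\label{e-linear}
\heat\varphi\le L\varphi
\end{equation}
with $L$ continuous, or
\begin{equation}\label{e-quadratic}
\heat\varphi\le \tR\varphi+K\varphi^2
\end{equation}
with $K\ge0$ constant. Lee and Tam \cite{LeeTam} proved a local maximum principle for each inequality, assuming only curvature bounds of order $t^{-1}$. We give simpler proofs of both. Their main theorem \cite[Theorem 1.1]{LeeTam} is contained in the last assertion of the following result. Here $a_+=\max\{a,0\}$.

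\begin{thm}\label{t-MP1}
Let $g(t)$ be a Ricci flow on $M^n\times[0,T]$ and let $B=B_0(p,r)\Subset M$. Let $\varphi$ and $L$ be continuous on $M\times[0,T]$. Suppose that for some $\alpha,A>0$,
\[
\Ric(g(t))\le \alpha t^{-1},\qquad L\le \alpha t^{-1},\qquad \varphi\le At^{-1}\qquad\text{on }B\times(0,T].
\]
Suppose also that $\varphi(\cdot,0)\le0$ on $B$, and that \eqref{e-linear} holds in the sense of barrier at the points of $B\times(0,T]$ where $\varphi>0$. Put $\beta=4(n+\alpha)$. Then for all $t\in(0,T]$,
\begin{equation}\label{e-main}
\varphi(p,t)\le \frac At\exp\left(1-\frac{\big(r-(\beta+1)\sqrt t\,\big)_+^2}{4t}\right).
\end{equation}
In particular, if $r=2$ and $A=\alpha$, then for every $l>0$ there is $\widehat T(n,\alpha,l)>0$ such that $\varphi(p,t)\le t^l$ for $0\le t\le\min\{T,\widehat T\}$.
\end{thm}

The proof in \cite{LeeTam} multiplies $\varphi$ by a power of a cutoff function and compares the product with a function of time. This is done three times, on successively smaller balls. The first two rounds show that $\varphi_+$ vanishes to infinite order at $t=0$, so that the third can start. Recently Flower \cite{Flower} improved the bound $t^l$ to one of the form $\exp(-Cr^2/t)$. That work also considers weaker assumptions on $\Ric$, $L$ and $\varphi$, which we do not pursue. Its proof begins with the argument of \cite{LeeTam}, adds further rounds with finer cutoff functions, and optimizes over the parameters.

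We compare $\varphi$ only once, with $w+\e e^{\Lambda t}$, where $w$ is an explicit Gaussian and $\Lambda>\sup L$. Barriers of this shape are classical in the uniqueness theory of parabolic equations, see \cite[Chapter 2]{Friedman}. Two observations make them work here. First, the bound $\varphi\le At^{-1}$ forces a point of contact to lie in the region where $w$ is a supersolution, so no cutoff is needed. Second, the term $\e e^{\Lambda t}$ keeps the contact away from $t=0$, while the uncontrolled constant $\Lambda$ never enters the estimate. So nothing has to be known beforehand about the decay of $\varphi$.

The right side of \eqref{e-main} is linear in $A$. This leads to a short proof of the second maximum principle.

\begin{thm}\label{t-MP2}
Let $g(t)$ be a Ricci flow on $M^n\times[0,T]$. Suppose that for some $\alpha,v_0>0$:
\begin{enumerate}
\item[(a)] $|\Rm(g(t))|\le\alpha t^{-1}$ on $M\times(0,T]$;
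\item[(b)] $\mathrm{inj}_{g(t)}(x)\ge\sqrt{t/\alpha}$ whenever $t\in(0,T]$ and $B_t(x,\sqrt{t/\alpha})\Subset M$;
\item[(c)] $V_0(x,s)\le s^n\exp(v_0sT^{-1/2})$ whenever $B_0(x,s)\Subset M$.
\end{enumerate}
Let $\varphi\ge0$ be continuous on $M\times[0,T]$ and satisfy \eqref{e-quadratic} in the sense of barrier. Assume $\varphi(\cdot,0)\le\delta$ for some $\delta>0$, and $\varphi\le\alpha t^{-1}$ for $t>0$. If $B_0(p,r)\Subset M$, then
\[
\varphi(p,t)\le C(n,\alpha,K,v_0)\,(r^{-2}+\delta)\qquad\text{for all }t\in[0,T].
\]
\end{thm}

\begin{rem}
Taking $r=3RT^{1/2}$ gives \cite[Theorem 1.2]{LeeTam}. The additional hypothesis $\tR(g(0))\ge-\sigma T^{-1}$ made there is not needed.
\end{rem}

For compact flows and complete flows of bounded curvature, this estimate is due to Bamler, Cabezas-Rivas and Wilking \cite{BCRW}. It was localized by Hochard \cite{Hochard} and reproved in \cite{LeeTam}. These proofs rest on Gaussian bounds for heat kernels of the flow, as does the variant in \cite{LeeKato}. From \cite[Section 4]{LeeTam} we keep the idea of picking a point, linearizing \eqref{e-quadratic} near it, and subtracting the solution of a Dirichlet problem. The difference is that we solve this problem on a ball of radius comparable to $\sqrt{t_0}$, where $t_0$ is the chosen time. At that scale the total mass of the solution already gives the required bound.

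The paper is arranged as follows. Section \ref{s-balls} contains the distance estimates, which are essentially known. Theorem \ref{t-MP1} is proved in Section \ref{s-MP1} and Theorem \ref{t-MP2} in Section \ref{s-MP2}. We use without proof only textbook facts: the existence and variation formulas for geodesics, Hessian comparison, and the basic theory of the linear parabolic Dirichlet problem.

\section{Shrinking balls and a distance-like function}\label{s-balls}

We write $B_t(x,r)\Subset M$ if the metric ball has compact closure. Such a ball is the image under $\exp_x$ of the ball of radius $r$ in $T_xM$, and each of its points is joined to $x$ by a minimizing geodesic. The inequality $\mathrm{inj}_{g(t)}(x)\ge\iota$ means that $B_t(x,\iota)\Subset M$ and that $\exp_x$ is a diffeomorphism from the ball of radius $\iota$ onto it. These conventions agree with those of \cite{LeeTam}.

Part (i) of the next lemma is a form of the shrinking balls lemma of Simon and Topping \cite[Corollary 3.3]{SimonTopping}, and part (ii) is a form of Perelman's \cite[Lemma 8.3]{Perelman}. Both come from a second variation argument going back to Hamilton \cite[Section 17]{Hamilton}, which we include. We use $\sqrt{d_t^2+t}$ in place of $d_t$ so that the center of the ball needs no separate treatment.

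\begin{lma}\label{l-dist}
Let $g(t)$ be a Ricci flow on $M^n\times[0,T]$ with $\Ric(g(t))\le\alpha t^{-1}$ on $B\times(0,T]$, where $B=B_0(p,r)\Subset M$ and $\alpha>0$. Put $c=n+\alpha$ and
\[
\rho(x,t)=\sqrt{d_t(p,x)^2+t}.
\]
\begin{enumerate}
\item[(i)] If $x\notin B$, then $\rho(x,t)\ge r-4c\sqrt t$.
\item[(ii)] If $t>0$ and $\rho(x,t)<r-4c\sqrt t$, then there is a smooth function $\wt\rho\ge\rho$ near $(x,t)$ such that, at $(x,t)$,
\[
\wt\rho=\rho,\qquad |\nabla\wt\rho|\le1,\qquad \heat\wt\rho\ge-c/\sqrt t.
\]
\end{enumerate}
\end{lma}

\begin{proof}
Let $t>0$ and let $\gamma:[0,1]\to\overline B$ be a minimizing $g(t)$-geodesic from $p$ to a point $x$. Write $\rho=\rho(x,t)$, so that $|\gamma'|\le\rho$. For a piecewise smooth function $a$ on $[0,1]$ and a parallel field $v$ along $\gamma$, consider the curve $\gamma_v(u)=\exp_{\gamma(u)}(a(u)v(u))$, formed using $g(t)$. By the second variation formula, the Laplacian at $v=0$ of the energy $v\mapsto\int_0^1|\gamma_v'|^2$ is $2I(a)$, where
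\[
I(a)=\int_0^1\big(n(a')^2-a^2\Ric(\gamma',\gamma')\big)\,du.
\]
Put $\theta=\sqrt t/\rho\le1$ and
\[
a_1(u)=\min\{1,u/\theta\},\qquad a_2(u)=\min\{a_1(u),a_1(1-u)\}.
\]
For $j=1,2$ we have $|a_j'|\le\theta^{-1}$, and $a_j=1$ outside a set of measure at most $j\theta$. Therefore
\begin{equation}\label{e-index}
\begin{split}
I(a_j)+\int_0^1\Ric(\gamma',\gamma')
&=\int_0^1\big(n(a_j')^2+(1-a_j^2)\Ric(\gamma',\gamma')\big)\\
&\le j\theta\Big(\frac n{\theta^2}+\frac{\alpha\rho^2}{t}\Big)=\frac{jc\rho}{\sqrt t}.
\end{split}
\end{equation}

(i) We may assume $B\ne M$. Let $h(t)=\inf_{M\setminus B}\rho(\cdot,t)$. Since $\overline B$ is compact, $h$ is Lipschitz, and $h(t)^2-t$ is the energy of a minimizing $g(t)$-geodesic $\gamma$ in $\overline B$ from $p$ to $\p B$. As $a_2$ vanishes at both ends, $I(a_2)\ge0$. The $g(s)$-energy of $\gamma$ is at least $h(s)^2-s$, with equality at $s=t$. So if $h$ is differentiable at $t\in(0,T)$, then by \eqref{e-index}
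\[
2hh'=1-2\int_0^1\Ric(\gamma',\gamma')\ge-\frac{4ch}{\sqrt t}.
\]
Integrating $h'\ge-2c/\sqrt t$ from $h(0)\ge r$ gives (i).

(ii) By (i), a $g(t)$-ball about $p$ containing $x$ lies in $B$. Hence there is a minimizing $g(t)$-geodesic $\gamma$ in $B$ from $p$ to $x$. Take $a=a_1$. For $y=\exp_x(v(1))$ near $x$, the curve $\gamma_v$ joins $p$ to $y$; let $E(y,s)$ be its $g(s)$-energy. Then $E$ is smooth and $E(y,s)\ge d_s(p,y)^2$, with equality at $(x,t)$. At this point $|\nabla E|=2|\gamma'|\le2\rho$ by the first variation formula, and by \eqref{e-index}
\[
\heat E=-2\int_0^1\Ric(\gamma',\gamma')-2I(a_1)\ge-\frac{2c\rho}{\sqrt t}.
\]
The function $\wt\rho(y,s)=\sqrt{E(y,s)+s}$ has the required properties, because $2\wt\rho\,\nabla\wt\rho=\nabla E$ and $2\wt\rho\,\heat\wt\rho=\heat E+1+2|\nabla\wt\rho|^2$.
\end{proof}

\section{Local maximum principle: Theorem \ref{t-MP1}}\label{s-MP1}

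Recall that $\heat\varphi\le F$ holds at $(x_0,t_0)$ in the sense of barrier if, for each $\eta>0$, there is a $C^2$ function $\zeta\le\varphi$ near $(x_0,t_0)$ with $\zeta=\varphi$ and $\heat\zeta\le F+\eta$ at that point; see \cite[Chapter 18]{Chow}. We use only the following consequence, for $t_0>0$.
\begin{itemize}
\item[$(*)$] If $W$ is smooth, $W\ge\varphi$ at nearby points with $t\le t_0$, and $W=\varphi$ at $(x_0,t_0)$, then $\heat W\le F$ at $(x_0,t_0)$.
\end{itemize}
Indeed, $\p_t(W-\zeta)\le0\le\Delta(W-\zeta)$ at that point. The same reasoning applies to the formulation in \cite{LeeTam}, where $\zeta$ depends only on $x$ and $\p_t\zeta$ is replaced by the lower left Dini derivative of $\varphi$. Both theorems thus hold with either definition, or with $(*)$ itself as the definition.

\begin{proof}[Proof of Theorem \ref{t-MP1}]
Replacing $M$ by a connected precompact neighborhood of $\overline B$, we may assume that $|\Ric|$ and $L$ are bounded on $M\times[0,T]$. Then $d_t\le e^{C|t-s|}d_s$ for some $C$, so the function $\rho$ of Lemma \ref{l-dist} is continuous. Fix $\Lambda>\sup L$ and let $c=n+\alpha=\beta/4$. On $\overline B\times(0,T]$ define
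\[
\xi=\frac{r-4c\sqrt t-\rho}{2\sqrt t},\qquad w=\frac At\exp(1-\xi_+^2).
\]
We claim that $\varphi\le w$. Since $\rho(p,t)=\sqrt t$, this gives \eqref{e-main}.

If the claim fails, then
\[
\e=\sup_{\overline B\times(0,T]}e^{-\Lambda t}(\varphi-w)>0.
\]
Because $w>0$ and $\varphi(\cdot,0)\le0$ on $\overline B$, the supremum is not approached as $t\to0$. It is therefore attained at some $(x_0,t_0)$ with $t_0>0$. At this point $0<w<\varphi\le A/t_0$, which forces $\xi>1$.

In particular $\rho<r-4c\sqrt{t_0}$ there. So Lemma \ref{l-dist} shows that $x_0\in B$ and provides a function $\wt\rho$. Define $\wt\xi$ and $\wt w$ using $\wt\rho$ in place of $\rho$. Near $(x_0,t_0)$ we have $0<\wt\xi\le\xi$, so $\wt w$ is smooth and $\wt w\ge w$. At $(x_0,t_0)$,
\[
|\nabla\wt\xi|^2\le\frac1{4t},\qquad
\heat\wt\xi=-\frac{\xi+2c}{2t}-\frac{\heat\wt\rho}{2\sqrt t}\le-\frac{\xi+c}{2t},
\]
and hence, since $\xi>1$,
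\[
\begin{split}
\frac{\heat\wt w}{w}&=-\frac1t-2\xi\,\heat\wt\xi+(2-4\xi^2)|\nabla\wt\xi|^2\\
&\ge\frac{-1+\xi(\xi+c)-\xi^2}{t}=\frac{c\xi-1}t\ge\frac\alpha t\ge L.
\end{split}
\]
The function $W=\wt w+\e e^{\Lambda t}$ lies above $\varphi$ near $(x_0,t_0)$ and equals $\varphi$ at that point. But there
\[
\heat W\ge Lw+\Lambda\e e^{\Lambda t_0}>L\big(w+\e e^{\Lambda t_0}\big)=L\varphi,
\]
contradicting $(*)$. This proves \eqref{e-main}.

Finally, let $r=2$ and $A=\alpha$. For $0<t\le\min\{T,(\beta+1)^{-2}\}$, the estimate gives $\varphi(p,t)\le e\alpha t^{-1}e^{-1/(4t)}$. This is at most $t^l$ once $t$ is small in terms of $\alpha$ and $l$.
\end{proof}

\begin{rem}
The constant $\frac14$ in \eqref{e-main} cannot be increased. On static $\mathbb R^n$, the bounded solution of the heat equation with initial value $\min\{1,(|x|-r)_+\}$ satisfies $t\log\varphi(0,t)\to-r^2/4$ as $t\to0$. Compare the example in \cite[Section 1]{Flower}.
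\end{rem}

\begin{rem}
If $g(0)$ is complete and the hypotheses hold on all of $M$, then letting $r\to\infty$ in \eqref{e-main} gives $\varphi\le0$. This is the statement behind the preservation of nonnegative curvature conditions in \cite[Section 3]{LeeTam}.
\end{rem}

\section{Local maximum principle: Theorem \ref{t-MP2}}\label{s-MP2}

We normalize $|\Rm|$ so that it bounds the absolute values of the sectional curvatures. Other conventions only change the constants.

\subsection{A mean value inequality}

The next lemma is a standard estimate of Moser's type \cite{Moser}. It involves only the times in $[\tau/2,\tau]$, when the geometry is bounded at the scale $\sqrt\tau$. For completeness we prove it by comparison with a model kernel, in the spirit of Cheeger and Yau \cite{CheegerYau}.

\begin{lma}\label{l-mean}
Let $g(t)$ be a Ricci flow on $M^n\times[\tau/2,\tau]$, let $\Omega\subset M$ be open and let $x_0\in\Omega$. Suppose that for each $t\in[\tau/2,\tau]$,
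\[
|\Rm(g(t))|\le\alpha t^{-1},\qquad \mathrm{inj}_{g(t)}(x_0)\ge\sqrt{t/\alpha},\qquad B_t(x_0,\sqrt{t/\alpha})\subset\Omega.
\]
If $f\ge0$ is a smooth solution of $\heat f=\tR f$ on $\Omega\times[\tau/2,\tau]$, then
\[
f(x_0,\tau)\le C(n,\alpha)\,\tau^{-n/2}\sup_{t\in[\tau/2,\tau]}\int_\Omega f\,d\mu_t.
\]
\end{lma}

\begin{proof}
Rescale so that $\tau=1$. The function $q=d_t(x_0,\cdot)^2$ is smooth in space and time where $z:=\sqrt{2\alpha q}<1$, and we work in this set. The sectional curvatures are at most $2\alpha$, so $\p_tq\ge-4(n-1)\alpha q$, and by Hessian comparison
\[
\Delta q\ge2+2(n-1)z\cot z\ge 2n-(n-1)z^2.
\]
Thus, with $N=6n\alpha$,
\begin{equation}\label{e-q}
|\nabla q|^2=4q,\qquad \bheat q\ge2n-Nq.
\end{equation}
For $s=1-t\in(0,\frac12]$ put
\[
k=\frac{e^{-Ns}}{4s},\qquad H=(4\pi s)^{-n/2}\exp\Big(\frac{nNs}2-kq\Big).
\]
Using \eqref{e-q} and $\p_tk=k/s+Nk$, we get
\[
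\frac{\bheat H}{H}\le\frac n{2s}\big(1-Ns-e^{-Ns}\big)+\frac{kq}s\big(e^{-Ns}-1\big)\le0.
\]
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,\frac1{8\alpha}]$ and to $0$ on $[\frac1{4\alpha},\infty)$, and let $\psi=\chi(q)H$. Then
\[
\bheat\psi\le H\big(\chi'\bheat q+4q\chi''-8kq\chi'\big)\le C(n,\alpha).
\]
Here we used $\chi'\le0$, \eqref{e-q}, and the fact that $(1+k)H$ is bounded where $q\ge\frac1{8\alpha}$. Since $\p_t\,d\mu_t=-\tR\,d\mu_t$, integration by parts gives
\[
\frac d{dt}\int_\Omega f\psi\,d\mu_t=\int_\Omega f\,\bheat\psi\,d\mu_t\le C(n,\alpha)\int_\Omega f\,d\mu_t.
\]
Now $\psi(\cdot,\frac12)\le C(n,\alpha)$, and in normal coordinates one sees that $\int_\Omega f\psi\,d\mu_t\to f(x_0,1)$ as $t\to1$. Integrating over $[\frac12,1)$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t-MP2}}

By (a), both $\Ric$ and $\tR$ are bounded above by $n^2\alpha t^{-1}$. Let $\beta=4(n+n^2\alpha)$, and fix $\lambda=\lambda(n,\alpha,K)$ so large that
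\begin{equation}\label{e-lambda}
\lambda\ge\beta+1+\alpha^{-1/2},\qquad 4\exp\Big(1-\frac{(\lambda-\beta-1)^2}4\Big)\le\frac12e^{-4K\alpha}.
\end{equation}

\textsc{Step 1}: \emph{Choice of a point.} Let $(x_0,t_0)$ maximize $(r-d_0(p,x))^2\varphi(x,t)$ over $\overline{B_0(p,r)}\times[0,T]$. Put
\[
D=r-d_0(p,x_0),\qquad m=\varphi(x_0,t_0),\qquad r_0=\lambda\sqrt{t_0}.
\]
Then $mt_0\le\alpha$, and $\varphi(p,t)\le r^{-2}D^2m\le m$ for all $t$. So it suffices to show that $D^2m\le C$ or $m\le C\delta$.

If $t_0=0$ or $m=0$, then $m\le\delta$. If $D\le4r_0$, then $D^2m\le16\lambda^2\alpha$. We may therefore assume $t_0>0$, $m>0$ and $D>4r_0$. On $B_0(x_0,2r_0)$ we then have $r-d_0(p,\cdot)\ge D/2$. Hence this ball lies in $B_0(p,r)$, and
\begin{equation}\label{e-4m}
\varphi\le4m\qquad\text{on }B_0(x_0,2r_0)\times[0,T].
\end{equation}

\textsc{Step 2}: \emph{A linear solution.} Choose a connected open set $\Omega$ with smooth (possibly empty) boundary such that $B_0(x_0,r_0)\Subset\Omega\subset B_0(x_0,2r_0)$. Choose $f_0\in C_c^\infty(\Omega)$ with $0\le f_0\le\delta$ and $f_0=\delta$ on $B_0(x_0,r_0)$. Let $f$ solve
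\[
\heat f=\tR f\ \text{ on }\Omega\times[0,t_0],\qquad f|_{\p\Omega}=0,\qquad f(\cdot,0)=f_0.
\]
Then $f$ is nonnegative and smooth on $\overline\Omega\times[0,t_0]$. With $\nu$ the outward normal,
\[
\frac d{dt}\int_\Omega f\,d\mu_t=\int_{\p\Omega}\p_\nu f\le0.
\]
By (c) and $t_0\le T$, it follows that
\[
\int_\Omega f\,d\mu_t\le\delta V_0(x_0,2r_0)\le\delta(2\lambda)^ne^{2\lambda v_0}t_0^{n/2}.
\]
For $0<t\le t_0$, Lemma \ref{l-dist}(i) and \eqref{e-lambda} show that $d_t(x_0,\cdot)^2+t\ge(\lambda-\beta)^2t\ge t+t/\alpha$ outside $B_0(x_0,r_0)$. Thus $B_t(x_0,\sqrt{t/\alpha})\subset B_0(x_0,r_0)\Subset\Omega$. So (b) applies at $x_0$, and Lemma \ref{l-mean} with $\tau=t_0$ gives
\begin{equation}\label{e-f}
f(x_0,t_0)\le C(n,\alpha,K,v_0)\,\delta.
\end{equation}

\textsc{Step 3}: \emph{Comparison.} Let $u=e^{-4Kmt}\varphi-f$ on $\Omega\times[0,t_0]$. By \eqref{e-quadratic} and \eqref{e-4m}, we have $\heat u\le\tR u$ in the sense of barrier. Moreover $u\le4m\le4mt_0/t$, and $u(\cdot,0)\le0$ on $B_0(x_0,r_0)$. Apply Theorem \ref{t-MP1} to this ball in the manifold $\Omega$, with $L=\tR$, with $A=4mt_0$, and with $n^2\alpha$ in place of $\alpha$. Using $mt_0\le\alpha$ and \eqref{e-lambda}, we obtain
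\[
\begin{split}
e^{-4K\alpha}m-f(x_0,t_0)\le u(x_0,t_0)&\le4m\exp\Big(1-\frac{(\lambda-\beta-1)^2}4\Big)\\
&\le\frac12e^{-4K\alpha}m.
\end{split}
\]
Hence $m\le2e^{4K\alpha}f(x_0,t_0)$, and \eqref{e-f} gives $m\le C(n,\alpha,K,v_0)\,\delta$. The theorem follows. \qed

\end{document}
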